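\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{{\mathbb{C}}}
\newcommand{\nr}{{\mathbb{R}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mc}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Mod}{\operatorname{mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{att}{Attribution}

\begin{document}

\title[Nonpolynomiality of closed string field theory]
{String vertices and the nonpolynomiality of closed string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every solution of the Sen--Zwiebach equation for closed
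string vertices, with disjoint coordinate disks, has infinitely many
nonzero vertices of genus zero. We also prove that the resulting action
of the closed bosonic string in flat space is never a polynomial. Sonoda
and Zwiebach excluded a cubic action in 1990; our argument excludes every
degree and bounds the gaps between nonzero vertices. We apply the method
to superstrings and to vertices of higher genus.
\end{abstract}

\maketitle

The field theory of open strings has a cubic action, found by E.~Witten
\cite{w}. The known covariant field theories of closed strings are much
less economical. Those of M.~Saadi and B.~Zwiebach \cite{saz}, T.~Kugo,
H.~Kunitomo and K.~Suehiro \cite{kks}, and Zwiebach \cite{z} contain an
elementary interaction of $n$ strings for every $n\ge 3$. This interaction
is the integral of a differential form over a \emph{string vertex}
$\VV_n$, a family of Riemann spheres with $n$ coordinate disks.

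String vertices are far from unique. A.~Sen and Zwiebach \cite{sz}
isolated the equation that they must satisfy (see Section~\ref{vert}), and
K.~Costello \cite{c} proved that it has exactly one solution up to
homotopy. A second explicit solution was later built from hyperbolic
geometry by Costello and Zwiebach \cite{cz}. Different solutions give
actions related by nonlinear changes of variables, and such changes do not
preserve the degree. The infinite length of the known actions might
therefore be the fault of the chosen vertices. Can one choose them so that
the action is a polynomial?

H.~Sonoda and Zwiebach \cite{soz} answered the first case of this question
in 1990: a symmetric cubic vertex does not suffice. As far as we know, no
higher degree has been excluded since. The question has a real geometric
content, because closed strings do admit cubic descriptions once a
continuous length parameter is attached to each string; see \cite{hikko}
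and, more recently, \cite{fv}.

String vertices also appear in the work of T.~Kimura, A.~Voronov and G.~Zuckerman
\cite{kvz} on homotopy Gerstenhaber algebras, which builds on \cite{ksv}.
They use the minimal area metrics of M.~Wolf and Zwiebach \cite{woz} to map
compactified configuration spaces, compatibly with sewing, into the operad
of spheres with disks. They then integrate the forms of a topological
conformal field theory (TCFT) to obtain algebraic operations. We find an
obstruction to polynomiality. Finitely many vertices would provide a
lift of each compactified moduli space in which every surface is sewn from
one compact stock of pieces. A trial metric in a minimal area problem shows
that a sphere punctured along a large square grid cannot be sewn in this
way. Integrating the forms of the bosonic string carries the conclusion
from the vertices to the action.

The principal results are Theorem~\ref{main}, that $\VV_n\ne 0$ for
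infinitely many $n$, and Theorem~\ref{action}, that the action in flat
space has infinitely many nonzero terms. They hold for arbitrary smooth
chains with real coefficients. In particular, the vertices may be averages
with weights of either sign, and the Feynman diagrams may overlap and
cancel.

We work with disjoint closed coordinate disks, that is, with surfaces with
analytically parametrized boundary circles, as in \cite{c}. This is the
setting of the quantum theory, where any two disks of a vertex have to be
sewn to each other at every angle. In a purely classical theory one may
also let the disks touch. For that larger class we exclude only the cubic
case (Section~\ref{cubic}), and the higher degrees remain open; see
Question~\ref{q}.

\begin{att}
Lemma~\ref{cover} is known \cite{sz,c,cz}, and we prove it only to fix
conventions. The use of a grid of punctures to obstruct a decomposition
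along short curves goes back to P.~Buser's hairy torus \cite{buser}; for
spheres see F.~Balacheff and H.~Parlier \cite{bp}. The length--area method
is classical \cite{ahl}, as are the two facts about grids and trees that we
use with it. The form in Section~\ref{cubic} is the holomorphic half of the
ghost-dilaton form \cite{bz}.
\end{att}

\section{String vertices}
\label{vert}

Let $D$ be the closed unit disk. For $n\ge 3$, let $\PP_n$ be the moduli
space of Riemann spheres with $n$ maps $f_1,\dots,f_n$, each holomorphic
and injective near $D$, such that the sets $f_i(D)$ are disjoint. Let
$\Ph_n$ be its quotient by the rotations of the $n$ disks. The points
$z_i=f_i(0)$ are the \emph{punctures}, and they define a projection
$\pi:\Ph_n\to\MM_{0,n}$.

A \emph{family} in $\Ph_n$ is parametrized by a compact manifold with
corners $B$. Locally on $B$ it is given by maps $f_i(b,w)$ that are smooth
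near $B\times D$ and holomorphic in $w$. A \emph{form} on $\Ph_n$ assigns a
differential form on $B$ to each family, compatibly with pullback. A
\emph{chain} is a finite real linear combination of oriented families. We
identify two chains if every form has the same integral over both.

\subsection{Sewing along trees}

Take coordinate disks on two spheres, with coordinates $w$ and $w'$, and a
number $q$ with $0<|q|\le 1$. To \emph{sew} the spheres, remove the disks
$|w|<|q|$ and $|w'|<|q|$ and identify the remaining parts of the two unit
disks by $ww'=q$. Rotating $w$ or $w'$ amounts to rotating $q$. Thus two
families in the spaces $\Ph$ give a bundle of punctured disks of sewn
surfaces. We give its fibers the complex orientation.

By an \emph{$n$-tree} we mean a tree $T$ with $n$ labeled legs in which
each vertex $v$ has valence $|v|\ge 3$. The word \emph{edge} always means
an internal edge. Suppose that we are given $S_m$-invariant chains $\VV_m$
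in $\Ph_m$ of dimension $2m-6$. Place $\VV_{|v|}$ at each vertex $v$ and
sew along each edge $e$ with a parameter $q_e$. The result is the
\emph{Feynman diagram} $F_T$, of dimension $2n-6$. Its part
$e^{-\tau}\le|q_e|\le 1$ is a chain in $\Ph_n$, denoted by $F_T^\tau$. If
$T$ has one edge, let $B_T$ be the part $|q|=1$, with the circle oriented
counterclockwise.

Integrating a form on $\Ph_n$ over the $q_e$ and over the parameters of all
vertices other than $v$ gives a form on $\Ph_{|v|}$. Hence these
constructions respect the identification of chains. In particular,
\begin{equation}
\label{null}
F_T^\tau=0\qquad\text{if $\VV_{|v|}=0$ for some vertex $v$ of $T$.}
\end{equation}

\begin{df}[Sen--Zwiebach \cite{sz}]
\label{sv}
A \emph{system of string vertices} of genus zero is a sequence of
$S_n$-invariant chains $\VV_n$ in $\Ph_n$ of dimension $2n-6$, $n\ge3$,
such that the coefficients of $\VV_3$ add up to $1$ and
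\begin{equation}
\label{master}
\partial\VV_n+\sum_T B_T=0 ,
\end{equation}
where $T$ runs over the $n$-trees with one edge.
\end{df}

Equation \eqref{master} is usually written
$\partial\VV+\frac12\{\VV,\VV\}=0$. It is the genus zero part of the
quantum master equation, so that the results below apply to every solution
of the latter.

\begin{ex}
Fix a small $L>0$. Take the hyperbolic spheres with $n$ geodesic boundary
circles of length $L$ and no shorter closed geodesic, and cap each circle
with a disk using arc length. These are the vertices of \cite{cz}.
\end{ex}

\subsection{Feynman diagrams and moduli space}

We need two standard facts on sewing. First, allowing $q_e=0$ compactifies
each family in $F_T$, and $\pi$ extends continuously to a map into
$\Mc_{0,n}$. The nodes of the resulting curve are the edges with $q_e=0$.
Second, for a trivalent tree with a fixed sphere at each vertex, the $q_e$
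are holomorphic coordinates on $\Mc_{0,n}$ near the point $q=0$.

By the first fact, the part of $F_T$ lying over a given compact subset of
$\MM_{0,n}$ is contained in $F_T^\tau$ for large $\tau$.

\begin{lm}
\label{cover}
For every system of string vertices and every compactly supported form
$\omega$ of top degree on $\MM_{0,n}$,
\[
\sum_T\int_{F_T}\pi^*\omega=\int_{\MM_{0,n}}\omega ,
\]
where $T$ runs over all $n$-trees.
\end{lm}

\begin{proof}
Suppose first that $\omega=d\eta$ with $\eta$ compactly supported, and
apply Stokes' formula to $F_T^\tau$ for large $\tau$. The faces
$|q_e|=e^{-\tau}$ miss the support of $\eta$. There remain the faces
$|q_e|=1$ and the terms in which one $\VV_{|v|}$ is replaced by its
boundary. By \eqref{master}, the term of the second kind attached to
$(T',v)$ cancels the faces attached to those pairs $(T,e)$ for which
contracting $e$ gives $T'$ and $v$. All factors have even dimension, so no
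further signs occur. Thus the left-hand side vanishes on $d\eta$. Since
$\MM_{0,n}$ is connected, it equals $c\int\omega$ for a constant $c$.

Let $p\in\Mc_{0,n}$ be the point defined by a trivalent tree $T_0$. The
only points of the compactified diagrams that map to $p$ are those of
$F_{T_0}$ with $q=0$. By compactness, a small neighborhood of $p$ is met
only by $F_{T_0}$, and only near $q=0$. There each choice of spheres at the
vertices covers the neighborhood once. Hence $c$ is a power of the sum of
the coefficients of $\VV_3$, and $c=1$.
\end{proof}

\section{The cubic case}
\label{cubic}

For four punctures the obstruction is a single number. Put $z_1=\infty$,
$z_2=0$ and $z_3=1$, write
\[
f_4(w)=z+a_1w+a_2w^2+\cdots ,
\]
and set $A=a_2/a_1^2$. This is unchanged by rotations of $w$, so $A$ and
$z$ are functions on $\Ph_4$.

\begin{prop}
\label{four}
For every system of string vertices,
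\[
\int_{\VV_4}dA\wedge dz=-\pi i .
\]
In particular, $\VV_4\ne0$.
\end{prop}

\begin{proof}
On a sphere with three punctures placed at $0$, $1$ and $\infty$, let
$\alpha$ be the ratio $a_2/a_1^2$ for the disk at $1$. The inversion that
exchanges $0$ and $\infty$ replaces $\alpha$ by $1-\alpha$. Hence
$\int_{\VV_3}\alpha=\frac12$.

Let $\zeta$ be the coordinate on the sphere with four punctures. Along each
of the three diagrams with one edge, $A$ and $z$ are holomorphic in $q$,
and $z$ tends to $0$, $1$ or $\infty$ to first order as $q\to0$. In the
first and third cases, the coordinate $\zeta/z$ converges to a coordinate
of the above kind on the component containing $z_4$. Therefore
$zA\to\alpha$, and the residue of $A\,dz=(zA)\,dz/z$ at $q=0$ is $\alpha$
or $-\alpha$, respectively. In the second case the coordinate
$(\zeta-1)/(z-1)$ gives the residue $\alpha$. Thus
\[
\sum_T\int_{B_T}A\,dz=2\pi i\left(\tfrac12+\tfrac12-\tfrac12\right)=\pi i ,
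\]
and \eqref{master} finishes the proof.
\end{proof}

\begin{rem}
The residues are computed at $q=0$. Hence $\sum_TB_T\ne0$ also for touching
disks, provided that $A$ and $z$ extend continuously to $|q|=1$ and are
piecewise smooth there. This is a version of the theorem of \cite{soz} for
averaged vertices.
\end{rem}

\section{Minimal area and square grids}
\label{grids}

The \emph{modulus} of the annulus $\mathcal A=\{a<|w|<b\}$ is
$\Mod\mathcal A=\frac1{2\pi}\log(b/a)$. It solves a minimal area problem:
if a measurable conformal metric gives every circle $|w|=\text{const}$
length at least $\ell$, then by the Cauchy--Schwarz inequality
\begin{equation}
\label{area}
\operatorname{Area}(\mathcal A)\ge\ell^2\Mod\mathcal A .
\end{equation}

\begin{df}
Let $0<\mu\le1$. A surface with coordinate disks \emph{has collar $\mu$} if
the maps $f_i$ extend to holomorphic embeddings of $|w|<e^{\pi\mu}$ with
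disjoint images. A chain has collar $\mu$ if it is a combination of
families of such surfaces.
\end{df}

By compactness, any finite set of chains has a common collar.

\begin{lm}
\label{collar}
Let $\Sigma$ be sewn along a tree from spheres with collar $\mu$. Each edge
$e$ determines an embedded annulus in $\Sigma$ of modulus at least $\mu$.
This annulus contains no punctures and separates them as $e$ separates the
legs.
\end{lm}

\begin{proof}
Put $r=e^{\pi\mu}$. The annuli $1\le|w|<r$ and $1\le|w'|<r$ at the two ends
of $e$ meet no other coordinate disk, so the other sewings do not affect
them. Together with the neck between them they form the annulus
$|q_e|/r<|w|<r$.
\end{proof}

Let $n=k^2$ and let $\Lambda=\{a+bi\mid a,b=1,\dots,k\}\subset\nc$. Consider
the configurations obtained by moving each point of $\Lambda$ by less than
$1/10$ and numbering the points in any order. They define a nonempty open
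subset
\[
U_k\subset\MM_{0,n},
\]
which is relatively compact and invariant under complex conjugation.

\begin{lm}
\label{grid}
Let $\Sigma\in U_k$ and $s\ge256$. If an annulus $\mathcal A\subset\Sigma$
contains no punctures and has at least $s$ punctures on each side, then
\[
\Mod\mathcal A<40/\sqrt s .
\]
\end{lm}

\begin{proof}
The annulus divides $\Lambda$ into two sets $S$ and $S'$. Call a pair of
points of $\Lambda$ at distance $1$ a \emph{gate} if one point is in $S$
and the other in $S'$. Let $m$ be the number of gates.

We claim that $m\ge\sqrt s$. Call a row or a column \emph{mixed} if it
meets both sets. Each mixed line contains a gate. If all rows or all
columns are mixed, then $m\ge k\ge\sqrt s$. Otherwise there are an unmixed
row and an unmixed column. Since they intersect, they lie in the same set,
say $S'$. Then each point of $S$ lies in a mixed row and a mixed column, so
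that $s\le|S|\le m^2$.

Sort the gates into eight classes according to their direction and the
parities of the two coordinates of their lower or left end. Some class has
$m'\ge m/8\ge2$ members. Their midpoints are at distance at least $2$ from
each other, so the open unit disks about these midpoints are disjoint. Take
the metric that equals $|d\zeta|$ on these $m'$ disks and vanishes
elsewhere. Its area is $\pi m'$.

A concentric circle of $\mathcal A$ is a Jordan curve which separates the
two punctures of every gate. It therefore meets the segment joining them,
which lies within $3/5$ of the midpoint. The curve also leaves the unit
disk about this midpoint, since it has to visit another one. Hence it has
length at least $2\cdot\frac25$ in each of the $m'$ disks. By \eqref{area},
\[
\Mod\mathcal A\le\frac{\pi m'}{(4m'/5)^2}<\frac5{m'}\le\frac{40}m
\le\frac{40}{\sqrt s}. \qedhere
\]
\end{proof}

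\begin{prop}
\label{miss}
Let $N\ge3$ and $k\ge40\sqrt N/\mu$. No surface in $U_k$ can be sewn along
a tree from spheres that have collar $\mu$ and at most $N$ disks each.
\end{prop}

\begin{proof}
Suppose that a tree $T$ gives such a surface. Start at any vertex of $T$.
As long as some branch at the current vertex contains more than $n/2$ legs,
move one step into that branch. No step is ever reversed, so we reach a
vertex all of whose branches contain at most $n/2$ legs. There are at most
$N$ branches, and one of them contains at least $s=n/N\ge1600$ legs. It is
attached by an edge with at least $s$ legs on each side. The annulus of
this edge has modulus at least $\mu$ by Lemma~\ref{collar}. By
Lemma~\ref{grid} its modulus is less than $40\sqrt N/k\le\mu$, a
contradiction.
\end{proof}

Now let $\VV$ be a system of string vertices, and let $\VV_3,\dots,\VV_N$
have collar $\mu$. Put
\begin{equation}
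\label{n}
k=\lceil40\sqrt N/\mu\rceil,\qquad n=k^2,\qquad R^\tau=\sum_TF_T^\tau ,
\end{equation}
where $T$ runs over the $n$-trees having a vertex of valence greater than
$N$. By Proposition~\ref{miss} the other trees contribute nothing over
$U_k$. Since $U_k$ is relatively compact, Lemma~\ref{cover} gives the
following.

\begin{crl}
\label{rest}
There is a $\tau$ such that $\int_{R^\tau}\pi^*\omega=\int\omega$ for every
form $\omega$ of top degree with compact support in $U_k$.
\end{crl}

\begin{thm}
\label{main}
Every system of string vertices has $\VV_m\ne0$ for infinitely many $m$.
More precisely, if $\VV_3,\dots,\VV_N$ have collar $\mu$, then
$\VV_m\ne0$ for some $m$ with
\[
N<m\le\lceil40\sqrt N/\mu\rceil^2 .
\]
\end{thm}

\begin{proof}
A vertex of an $n$-tree has valence at most $n$. If $\VV_m=0$ for
$N<m\le n$, then $R^\tau=0$ by \eqref{null}, contrary to
Corollary~\ref{rest}. The first assertion follows because a suitable $\mu$
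exists for each $N$.
\end{proof}

\begin{rem}
Proposition~\ref{miss} uses neither the symmetry of the vertices nor
equation \eqref{master}. Hence the diagrams of a polynomial theory still
fail to cover the moduli spaces if there are finitely many kinds of string
fields, each combination with its own compact vertices.
\end{rem}

\section{Topological field theories}
\label{tft}

A nonzero chain may have zero integral against all the forms of a
particular TCFT. Theorem~\ref{main} therefore does not yet show that the
action is nonpolynomial. We now prove this for the basic example.

\subsection{The closed bosonic string}

Consider the closed bosonic string in $\nr^{25,1}$, with $\alpha'=2$. Let
$H$ be the space of Fock states of ghost number two that are annihilated by
$b_0-\bar b_0$ and $L_0-\bar L_0$. States $\Psi_1,\dots,\Psi_m\in H$ of
total momentum zero determine a form $\Omega(\Psi_1,\dots,\Psi_m)$ of
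degree $2m-6$ on $\Ph_m$. The multilinear functions
\[
\{\Psi_1,\dots,\Psi_m\}=\int_{\VV_m}\Omega(\Psi_1,\dots,\Psi_m)
\]
are symmetric, and the term of degree $m\ge3$ in the classical action is
$\frac1{m!}\{\Psi,\dots,\Psi\}$. By polarization, this term vanishes if and
only if the multilinear function does.

We use two standard properties of these forms, both valid up to nonzero
constant factors; see \cite{z,ksv}.

\begin{enumerate}
\item \emph{Sewing.} The integral of $\Omega(\Psi_1,\dots,\Psi_n)$ over
$F_T^\tau$ is obtained by placing the function $\{\cdots\}$ at each vertex
of $T$ and contracting along each edge with the propagator
\[
b_0\bar b_0\int_0^\tau e^{-t(L_0+\bar L_0)}\,dt .
\]
The intermediate states run over a basis of $H$, with momenta fixed by
conservation.

\item \emph{Tachyons.} Call momenta $p=(p_1,\dots,p_n)$ \emph{admissible}
if $p_i^2=2$ for all $i$ and $\sum p_i=0$. Put $z_1=\infty$, $z_2=0$ and
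$z_3=1$. For real admissible $p$, the form of the states
$c\bar c\,e^{ip_j\cdot X}$ is the pullback under $\pi$ of
\[
K_p(z)\prod_{j\ge4}d^2z_j,\qquad
K_p(z)=\prod_{2\le i<j\le n}|z_i-z_j|^{2p_i\cdot p_j}.
\]
\end{enumerate}

For large $n$ the exponents $p_i\cdot p_j$ are far from independent, since
they form a matrix of rank at most $26$. The next lemma shows that enough
freedom remains.

\begin{lm}
\label{moments}
Let $n\ge5$, and let $\nu$ be a finite signed measure with compact support
on $\MM_{0,n}$. Suppose that $\nu$ agrees with $\prod d^2z_j$ on a nonempty
open set $U$ that is invariant under complex conjugation. Then
$\int K_p\,d\nu\ne0$ for some real admissible $p$.
\end{lm}

\begin{proof}
The function $I(p)=\int K_p\,d\nu$ is entire on $(\nc^{26})^n$. Suppose
that it vanishes at all real admissible $p$.

Put $P=p_3+\dots+p_n$, and let $\mathcal K$ be the set of complex
admissible $p$ with $P^2\ne0,8$. On $\mathcal K$ we have $p_1=-P/2-u$ and
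$p_2=-P/2+u$, where $u\perp P$ and $u^2=2-P^2/4$. Thus $\mathcal K$ is a
bundle of smooth connected quadrics over the complement of a hypersurface
in a product of smooth connected quadrics. It is therefore a connected
complex manifold. It contains the real point
\[
p^0_j=\sqrt2\,\bigl(\cos(2\pi j/n),\ \sin(2\pi j/n)\bigr),
\]
taken in a spacelike plane. Near this point the real locus sits in
$\mathcal K$ as $\nr^d$ sits in $\nc^d$. Hence $I$ vanishes on
$\mathcal K$.

Let $E$ be the set of pairs $(a,j)$ with $a\in\{2,3,4\}$, $j\ge4$ and
$a<j$. Choose complex numbers $G_{aj}$ for $(a,j)\in E$. Complete them to a
symmetric $n\times n$ matrix with zero diagonal by setting
\[
G_{ij}=0\quad(i,j\ge5),\qquad G_{23}=-\sum_EG_{aj},\qquad
G_{1i}=-\sum_{j\ge2}G_{ij}\quad(i\ge2).
\]
All row sums of $G$ vanish, and its rank is at most $8$. The nondegenerate
quadratic space $\nc^n/\ker G$ embeds isometrically in the complex
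orthogonal complement of our plane. Let $\delta_i$ be the images of the
basis vectors. Then $\sum\delta_i=0$ and $\delta_i\cdot\delta_j=G_{ij}$. So
$p=p^0+\delta$ is admissible, and it lies in $\mathcal K$ when $G$ is
small. Since $|z_2-z_3|=1$, we obtain
\[
\int\prod_{(a,j)\in E}|z_a-z_j|^{2G_{aj}}\,K_{p^0}\,d\nu=0
\]
for all small $G_{aj}$, and by analyticity for all $G_{aj}$.

Define $\Phi:\MM_{0,n}\to\nr^E$ by $\Phi(z)=(|z_a-z_j|^2)$. Taking the
$G_{aj}$ to be nonnegative integers, we see that all moments of the
compactly supported measure $\Phi_*(K_{p^0}\nu)$ vanish. Hence this measure
is zero.

On the other hand, $\Phi(z)$ determines $z_4$ up to conjugation. If $z_4$
is not real, each remaining $z_j$ is determined by its distances from $0$,
$1$ and $z_4$. Therefore the set $W=U\cap\{z_4\notin\nr\}$ satisfies
$\Phi^{-1}(\Phi(W))=W$. Our measure gives the $\sigma$-compact set
$\Phi(W)$ the mass $\int_WK_{p^0}\prod d^2z_j>0$, a contradiction.
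\end{proof}

\subsection{The action}

\begin{thm}
\label{action}
For every system of string vertices, the classical action of the closed
bosonic string in flat space is not a polynomial. If $\VV_3,\dots,\VV_N$
have collar $\mu$, the action has a nonzero term of some degree $m$ with
$N<m\le\lceil40\sqrt N/\mu\rceil^2$.
\end{thm}

\begin{proof}
Take $k$, $n$ and $R^\tau$ as in \eqref{n}, with $\tau$ as in
Corollary~\ref{rest}. Define a signed measure $\nu$ on $\MM_{0,n}$ by
\[
\int\varphi\,d\nu=\int_{R^\tau}\pi^*\Bigl(\varphi\prod_{j\ge4}d^2z_j\Bigr).
\]
It is finite and compactly supported, and it agrees with $\prod d^2z_j$ on
$U_k$. Suppose that the terms of the action of degrees $N<m\le n$ all
vanish. Each tree in $R^\tau$ has a vertex whose valence is in this range.
By the sewing property, every form $\Omega(\Psi_1,\dots,\Psi_n)$ then has
zero integral over $R^\tau$. For tachyons this says that
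$\int K_p\,d\nu=0$ for all real admissible $p$, contrary to
Lemma~\ref{moments}.
\end{proof}

\section{Further applications}

\subsection{Superstrings}

In heterotic and type II string field theory, the vertices are chains in a
space that records the positions of the picture changing operators along
with the coordinate disks \cite{dl}. The Neveu--Schwarz vertices of genus
zero satisfy \eqref{master}, with sewing that simply carries these
positions along. Forgetting the positions therefore gives a system of
string vertices in the sense of Definition~\ref{sv}, and a zero chain goes
to a zero chain. Theorem~\ref{main} now yields the following.

\begin{crl}
Every system of heterotic or type II vertices with disjoint coordinate
disks has infinitely many nonzero vertices of genus zero.
\end{crl}

\subsection{Higher genus}

A solution of the quantum master equation consists of chains $\VV_{g,n}$ of
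all genera. Lemma~\ref{cover} remains true for $\MM_{g,n}$ if trees are
replaced by stable graphs, each weighted by the inverse of the order of its
automorphism group \cite{sz,cz}. The next theorem applies, for instance,
when all vertices carry stubs of a fixed length.

\begin{thm}
\label{genus}
Let $g\ge1$, and suppose that the vertices of genus at most $g$ in a
solution of the quantum master equation have a common collar $\mu$. Then
$\VV_{g,m}\ne0$ for infinitely many $m$.
\end{thm}

\begin{proof}
Fix a nonempty, relatively compact open set of closed Riemann surfaces of
genus $g$. Give them their hyperbolic metrics, or their flat metrics of
area $1$ if $g=1$. For small $\varepsilon$, consider these surfaces with
$n$ punctures at mutual distances greater than $\varepsilon/2$, such that
every point is at distance less than $\varepsilon$ from a puncture. They
form an open set $U\subset\MM_{g,n}$. A maximal
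$3\varepsilon/4$-separated subset of one surface shows that $U$ is nonempty
for some $n=n(\varepsilon)$, and $n(\varepsilon)\to\infty$ as
$\varepsilon\to0$.

Suppose that $\Sigma\in U$ is sewn along a stable graph from vertices with
collar $\mu$. As in Lemma~\ref{collar}, each edge gives a conformal
embedding, missing the punctures, of a flat cylinder of circumference
$2\pi$ and height $2\pi\mu$. Every point of its middle circle is the center
of an embedded flat disk of radius $\pi\mu$. Lift this disk to the
universal cover of $\Sigma$. Its image contains no ball of radius
$\varepsilon$. By Koebe's one-quarter theorem \cite{ahl}, the derivative at
the center has norm at most $4\varepsilon/(\pi\mu)$. Hence the middle
circle has length at most $8\varepsilon/\mu$ in $\Sigma$.

For small $\varepsilon$ this circle bounds a disk inside a ball of radius
$4\varepsilon/\mu$. Comparing areas, we see that the disk contains at most
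$C$ punctures, where $C$ depends only on $\mu$. Since this holds for every
edge, the graph is a tree with exactly one vertex of genus $g$, and each
branch at that vertex has at most $C$ legs. The valence of this vertex is
at least $n/C$.

If $\VV_{g,m}$ vanished for all $m\ge n/C$, the Feynman diagrams would
contribute nothing over $U$, contrary to the higher genus form of
Lemma~\ref{cover}. Now let $\varepsilon\to0$.
\end{proof}

If the coordinate disks are allowed to touch, the annuli of
Lemma~\ref{collar} disappear at $|q|=1$. Such contact is what makes the
open string vertex associative. For closed strings, Section~\ref{cubic}
shows that it does not remove the quartic term, but that argument gives
nothing in higher degrees.

\begin{quest}
\label{q}
Does Theorem~\ref{main} remain true for purely classical systems of
vertices whose coordinate disks may meet along their boundaries?
\end{quest}

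\end{document}
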